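\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{defect_theorem}{Defect Theorem}
\newtheorem*{exclusion_theorem}{Exclusion Theorem}
\newtheorem*{collar_theorem}{Collar Theorem}
\newtheorem*{exponent_theorem}{Superideal Exponent Theorem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\H{\mathbb H}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\A{\mathbb A}
\def\Mt{\widetilde{M}}

\begin{document}

\title{Rigid groups and random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a hyperbolic group {\em rigid} if its boundary is connected and has no local cut points.
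For each rigid group $H$ there is $\lambda>0$ such that no finite index subgroup of $H$ embeds
in a torsion-free $C'(\lambda)$ group. Consequently a random group, in the few relators model or
at low enough density, has no subgroup commensurable with a given finitely presented group,
unless that group is hyperbolic of conformal dimension at most one. We also find acylindrical
3-manifold groups whose commensurability classes are absent at any prescribed density below a
half, and show that in the few relators model the exponent in Calegari's theorem on superideal
simplex groups is optimal up to a logarithm.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Calegari--Walker \cite{Calegari_Walker} proved that random groups contain surface groups.
Calegari--Wilton \cite{Calegari_Wilton} found in them the fundamental groups of hyperbolic
3-manifolds with totally geodesic boundary, and Calegari \cite{Calegari} found finite index
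subgroups of the superideal reflection groups $\Delta(m,d)$ and $\square(m,d)$ in every dimension
$d$. Only the first of these theorems produces a commensurability class that can be named in
advance. The other two involve an integer $m$ which depends on the random group.
Calegari and Wilton ask which commensurability classes of 3-manifold groups occur, and doubt that a
fixed one can be achieved \cite[\S~1.3]{Calegari_Wilton}. We prove that in the few relators
model, or at low density, it cannot, and that the reason applies far beyond 3-manifolds.

\medskip

The obstruction is a number $\theta(H)\in[0,1]$ which we call the {\em defect} of a group $H$.
It measures how near the finite index subgroups of $H$ come to a perfect isoperimetric
inequality, in which a loop is as long as the combined perimeter of the cells that fill it.
The defect is a commensurability invariant, and does not increase on passing to a subgroup.
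It is small for small cancellation groups and for random groups of low density. It is zero for
surface groups, whose finite covers have presentations with one very long relator.

Our main result is that every rigid hyperbolic group has positive defect. In other words, passing
to finite index can improve the small cancellation of such a group only by a bounded amount.
Together with strong accessibility, this excludes from random groups of low density every fixed
commensurability class of finitely presented groups, apart from those assembled by iterated
amalgamation over cyclic subgroups.

For Kleinian groups we give explicit bounds. A wide collar about the boundary of a 3-manifold
forces the defect to be close to $1$, which gives an obstruction at every density below a half.
The defect of $\Delta(m,3)$ is of order $1/m$, which shows how large $m$ must be in
\cite{Calegari_Wilton} and \cite{Calegari}.

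\medskip

The index of the subgroup is unbounded, and its embedding may be arbitrarily distorted. For this
reason we work with cohomology rather than with metrics. If the subgroup acts freely on a
contractible 2-complex, each face determines a class in $H^2(H;\F_2H)$, and each edge determines a
linear relation among these classes. Small defect forces the smallest cocycles in some relation to
keep almost entirely away from one another. Rigidity forbids this, because a cut in a space
without local cut points has to keep branching.

The theorems are stated in \S~\ref{section:statement}. The relations are constructed in
\S~\ref{section:faces}, rigid groups are treated in \S~\ref{section:rigid}, and Kleinian groups in
\S~\ref{section:kleinian}.

\medskip

Several restrictions on subgroups of few relator random groups were known. Subgroups of bounded
rank and infinite index are free \cite{Arzhantseva}. The conformal dimension is $2+o(1)$
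\cite{Mackay_subcomplexes}, which constrains quasiconvex subgroups. When the Euler characteristic
is negative the group is coherent \cite{KKW}. None of these rules out the commensurability class of
an acylindrical 3-manifold group.

Our method has the following antecedents. Lazarovich \cite{Lazarovich} compares classifying spaces
of finite index subgroups by counting cells in the quotient, with constants independent of the
index. Lazarovich--Krishna--Mj \cite{LKM} obtain such a uniform estimate from rigidity, bounding
the average distortion of commensurations of residually finite rigid groups. The principle that
absence of local cut points forces branching at a definite rate is due to Mackay
\cite{Mackay_greater}.

\section{Statements of the main theorems}\label{section:statement}

The faces of our 2-complexes are attached along edge loops, and $|f|$ denotes the perimeter of a
face $f$.

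\begin{definition}
Let $0\le\theta<1$. A contractible 2-complex has {\em defect at most $\theta$} if every edge loop
of length $L$ bounds a van Kampen diagram whose faces have total perimeter at most $L/(1-\theta)$.

The {\em defect} $\theta(H)$ of a group $H$ is the infimum of those $\theta$ for which some finite
index subgroup of $H$ acts freely and cellularly on a contractible 2-complex of defect at most
$\theta$. If there is no such action we set $\theta(H)=1$.
\end{definition}

The action need not be cocompact. Hence $\theta(H)\le\theta(G)$ whenever a finite index subgroup
of $H$ embeds in $G$.

A random group has $k\ge 2$ generators, and relators chosen independently and uniformly among
cyclically reduced words of length $n$. The number of relators is fixed in the {\em few relators
model}, and is $\lfloor(2k-1)^{Dn}\rfloor$ at {\em density} $D$. A property holds {\em with
overwhelming probability} if its probability tends to $1$ as $n\to\infty$.

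\begin{example}\label{example:upper}
The following upper bounds are restatements of known results.
\begin{itemize}
\item A $C'(\lambda)$ presentation with $\lambda<1/6$ and no proper powers is aspherical. By
Greendlinger's Lemma \cite[Ch.~V]{Lyndon_Schupp}, a nontrivial reduced loop in the universal cover
can be shortened by more than $(1-6\lambda)|f|$ by pushing it across some face $f$. So the defect
is at most $6\lambda$.
\item Fix $D<1/2$ and $\epsilon>0$. With overwhelming probability a random group $G$ at density $D$
is hyperbolic, its presentation is aspherical \cite{Gromov,Ollivier_invitation}, and every reduced
diagram with $N$ faces has boundary length at least $(1-2D-\epsilon)nN$ \cite{Ollivier}. So
$\theta(G)\le 2D+\epsilon$.
\item In the few relators model all pieces have length $O(\log n)$ with overwhelming probability.
So $\theta(G)=O(\log n/n)$.
\end{itemize}
\end{example}

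A hyperbolic group is {\em rigid} if its boundary is nonempty and connected, and no connected open
subset of the boundary is disconnected by removing a point. By Bowditch \cite{Bowditch}, a
one-ended torsion-free hyperbolic group is rigid exactly when it does not split over $\Z$.
Examples are the groups whose boundary is a Sierpinski carpet or a Menger curve.

\begin{defect_theorem}
Every rigid hyperbolic group $H$ has $\theta(H)>0$. In particular there is $\lambda>0$ such that no
finite index subgroup of $H$ embeds in a torsion-free $C'(\lambda)$ group.
\end{defect_theorem}

\begin{exclusion_theorem}
Let $H$ be a finitely presented group. At least one of the following holds.
\begin{enumerate}
\item Some finite index subgroup of $H$ is a torsion-free hyperbolic group which can be reduced to
trivial groups by finitely many splittings over trivial and infinite cyclic subgroups.
\item There is $D_0>0$, depending only on $H$, such that a random group at any density $D<D_0$, or
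in the few relators model, contains no subgroup commensurable with $H$, with overwhelming
probability.
\end{enumerate}
\end{exclusion_theorem}

By Carrasco--Mackay \cite{Carrasco_Mackay}, the torsion-free hyperbolic groups in (1) are precisely
those whose boundary has conformal dimension at most $1$.

\begin{remark}
The first alternative cannot be dropped, since surface groups do occur \cite{Calegari_Walker}. We do
not determine which other groups of conformal dimension $1$ occur. The constant $D_0$ comes from a
compactness argument, and we do not estimate it in general.
\end{remark}

We turn to explicit bounds. Let $M$ be a compact hyperbolic 3-manifold with nonempty totally
geodesic boundary. Its {\em collar width} $w(M)$ is half the least distance between two boundary
planes of its universal cover.

\begin{collar_theorem}
Every such $M$ satisfies $(1-\theta(\pi_1M))\sinh w(M)\le 2$. Consequently, if $D<1/2$ and
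$\sinh w(M)>2/(1-2D)$, a random group at density $D$ contains no subgroup commensurable with
$\pi_1M$, with overwhelming probability.
\end{collar_theorem}

\begin{example}
Take a closed hyperbolic 3-manifold containing a closed totally geodesic surface. The surface
subgroup is separable \cite{Long}, so in a suitable finite cover the surface is embedded with as
wide a collar as we please. Cutting along it gives manifolds with $w(M)$ arbitrarily large. Thus
at every density below a half some commensurability classes of acylindrical 3-manifold groups are
missing.
\end{example}

Following \cite{Calegari}, let $\Delta(m,d)$ and $\square(m,d)$ be the Coxeter groups whose diagrams
are paths with $d+1$ nodes, with edge labels $m,3,\dots,3$ and $m,3,\dots,3,4$ respectively.

\begin{exponent_theorem}
There is $c>0$ with the following property. Let $m\ge 7$, and let $H$ be $\Delta(m,d)$ with
$d\ge 3$, or $\square(m,d)$ with $d\ge 4$. Then $\theta(H)\ge c/m$, and $\theta(H)\ge 1/(25m)$ if
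$m\ge 30$.

Consequently, with overwhelming probability, every such $H$ which is commensurable with a subgroup
of a random group has $m\ge c/(3D)$ at density $D$, and $m\ge c'n/\log n$ in the few relators
model, where $c'>0$ is independent of $n$.
\end{exponent_theorem}

The construction in \cite{Calegari} divides a relator into $m$ arcs, so it has $m\le n$. The few
relators bound is therefore sharp up to the logarithm. The order $1/m$ is also correct for the
defect of $\Delta(m,3)$. The 2-complex dual to its tiling is made of $m$-gons, any two of which
share at most one edge, so $\theta(\Delta(m,3))\le 6/m$.

\section{Faces and relations}\label{section:faces}

In this section a group $H$ acts freely on a contractible 2-complex $Y$ of defect at most $\theta$.
It also acts freely and cocompactly on a contractible complex $X$. Coefficients are in $\A=\Z$ or
$\A=\F_2$, where $|1|=1$ in $\F_2$. We write $H^*_c$ for the cohomology of finitely supported
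cochains and $\delta$ for the coboundary.

\subsection{Faces as cohomology classes}

The faces {\em around} an oriented edge $e$ of $Y$ are those whose boundary traverses $e$. They are
listed once for each traversal, and oriented so that this traversal is positive.

\begin{lemma}\label{lemma:classes}
One can assign a class $[f]\in H^2_c(X;\A)$ to each oriented face of $Y$, equivariantly and with
$[-f]=-[f]$, so that
\begin{enumerate}
\item $[f]=0$ for all but finitely many orbits of faces;
\item around each edge only finitely many faces have nonzero class, and these classes sum to zero;
\item the classes $[f]$ generate $H^2_c(X;\A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both actions are free and both complexes are contractible. So there are equivariant cellular maps
$\phi:X\to Y$ and $\psi:Y\to X$, and an equivariant homotopy from $\psi\phi$ to the identity. For a
cell $c$ of $Y$, let $\phi^*c$ be the pullback of the cochain dual to $c$. There are finitely many
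orbits of cells in $X$, and the image of each cell meets finitely many cells of $Y$. Hence
$\phi^*c$ has finite support, and vanishes for all but finitely many orbits of $c$.

Since $Y$ has no 3-cells, $\phi^*f$ is a cocycle. Let $[f]$ be its class; then (1) holds. Each orbit
has only finitely many faces around a given edge $e$, and $\delta\phi^*e$ is the sum of $\phi^*f$
over the faces around $e$. This gives (2).

Finally, let $\alpha$ be a finitely supported 2-cocycle on $X$. The homotopy provides a finitely
supported cochain whose coboundary is the difference between $\alpha$ and
$\phi^*\psi^*\alpha=\sum_f\alpha(\psi f)\,\phi^*f$. This sum is finite, because each orbit contains
only finitely many $f$ with $\alpha(\psi f)\ne0$. This gives (3).
\end{proof}

The list $f_1,\dots,f_t$ of faces around $e$ with nonzero class is the {\em relation} at $e$.

\subsection{Some relation has little cancellation}

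\begin{lemma}\label{lemma:chains}
Every finite 2-chain $z$ in $Y$ satisfies
$$\sum_e|\partial z(e)|\ge(1-\theta)\sum_f|z(f)|\,|f|.$$
\end{lemma}
\begin{proof}
Write $\partial z$ as a sum of edge loops of total length $\sum_e|\partial z(e)|$, and fill each as
in the definition of defect. The sum of the fillings has the same boundary as $z$. It is equal to
$z$, since $Y$ is contractible and 2-dimensional.
\end{proof}

\begin{proposition}\label{proposition:cancellation}
Suppose $H^2_c(X;\A)\ne0$. Let $\Omega$ be a measure space with a measure preserving action of $H$
that has a measurable fundamental domain. Assign to each oriented face with $[f]\ne0$ a function
$u_f:\Omega\to\A$ of finite positive $L^1$ norm, equivariantly and with $u_{-f}=-u_f$. Then some
nonempty relation $f_1,\dots,f_t$ satisfies
$$\Bigl\|\sum_iu_{f_i}\Bigr\|\ge(1-\theta)\sum_i\|u_{f_i}\|.$$
\end{proposition}
\begin{proof}
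Put $u_f=0$ when $[f]=0$, and for $\omega\in\Omega$ let $z_\omega=\sum_fu_f(\omega)f$, with one term
for each unoriented face. The $\ell^1$ norm of $z_\omega$ has finite integral over a fundamental
domain, so $z_\omega$ is a finite chain for almost every $\omega$. Integrate
Lemma~\ref{lemma:chains} over a fundamental domain and unfold. If $E$ and $F$ are orbit
representatives for the edges and faces, we obtain
$$\sum_{e\in E}\Bigl\|\sum_{f\text{ around }e}u_f\Bigr\|\ \ge\ (1-\theta)\sum_{f\in F}|f|\,\|u_f\|
\ =\ (1-\theta)\sum_{e\in E}\ \sum_{f\text{ around }e}\|u_f\|.$$
The right side is finite and positive by Lemma~\ref{lemma:classes}. So the inequality holds for a
single $e$ whose relation is nonempty.
\end{proof}

The {\em overlap} of finite sets $N_1,\dots,N_t$ is the number
$\sum_i|N_i|-|\bigcup_iN_i|$.

\begin{corollary}\label{corollary:overlap}
Suppose $H^2_c(X;\F_2)\ne0$, and let $H$ act freely on a countable set $\Omega$. Assign to each face
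with $[f]\ne0$ a nonempty finite set $N(f)\subset\Omega$, equivariantly. Then for some nonempty
relation $f_1,\dots,f_t$, the overlap of the $N(f_i)$ is at most $\theta\sum_i|N(f_i)|$.
\end{corollary}
\begin{proof}
Let $B$ be the space of functions $b$ from the faces to $\F_2$, with the fair coin measure. On
$\Omega\times B$ define $u_f(\omega,b)=b(f)$ if $\omega\in N(f)$, and $u_f(\omega,b)=0$ otherwise.
Then $\|u_f\|=|N(f)|/2$. For fixed $\omega$, the sum $\sum_iu_{f_i}(\omega,b)$ is a linear function
of $b$, which vanishes unless $\omega$ lies in some $N(f_i)$. So
$\|\sum_iu_{f_i}\|\le|\bigcup_iN(f_i)|/2$. Now apply Proposition~\ref{proposition:cancellation}.
\end{proof}

To bound $\theta$ from below it therefore suffices to choose the sets $N(f)$ so that {\em every}
relation has substantial overlap.

\section{Rigid groups}\label{section:rigid}

Let $H$ be a torsion-free rigid hyperbolic group. Choose a finite symmetric generating set $S$ for
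which the flag complex $X$ of the Cayley graph is contractible; that is, $X$ is a Rips complex
\cite[III.$\Gamma$.3]{Bridson_Haefliger}. Distances are measured in the Cayley graph, and $B(x,R)$
and $S(x,R)$ are balls and spheres of vertices. Cochains have coefficients in $\F_2$ and finite
support, and we identify them with finite sets of simplices. All constants depend only on $H$ and
$S$.

\subsection{Spheres and the boundary}

Give $Z=\partial H$ a visual metric based at $1$. It has no cut point, so it is locally connected
\cite{Bestvina_Mess}. For each $\xi\in Z$ fix a geodesic ray from $1$ to $\xi$, and let $\xi_R$ be
its vertex at distance $R$. For $A\subset Z$ put
$$O_R(A)=\bigcup_{\xi\in A}B(\xi_R,\kappa),$$
where the constant $\kappa$ is chosen large enough for the first of the following standard facts.
\begin{enumerate}
\item[(a)] $O_R(Z)$ contains every vertex at distance $R-1$, $R$ or $R+1$ from $1$. Also
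$\xi'_R\in B(\xi_R,\kappa)$ whenever $\xi'$ is close enough to $\xi$.
\item[(b)] The set of $\xi$ for which $B(\xi_R,\kappa)$ contains a given vertex has diameter tending
to $0$ as $R\to\infty$, uniformly in the vertex.
\item[(c)] For every $\eta>0$ there is $\epsilon>0$ such that, for all large $R$, every ball
$A\subset Z$ of radius $\epsilon$ has $|O_R(A)|\le\eta\,|S(1,R)|$.
\item[(d)] For every $\epsilon>0$ there is $C$ with the following property. For any $\omega\in Z$,
any vertex $z$ and any $R$, there are at most $C$ vertices $x$ such that
$x^{-1}z\in B(\xi_R,\kappa)$ for some $\xi$ at distance at least $\epsilon$ from $x^{-1}\omega$.
\end{enumerate}
For (c), recall that balls and spheres of radius $R$ have cardinality comparable to $e^{hR}$ for
some $h>0$ \cite{Coornaert}. Rays to points of $A$ stay together for a time $T$ which is large when
$\epsilon$ is small, so $O_R(A)$ lies in a ball of radius $R-T+O(1)$. In (d), the vertex $x$ lies
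within a distance bounded in terms of $\epsilon$ of the point at distance $R$ from $z$ on a ray
from $z$ to $\omega$.

\subsection{Severed edges}

\begin{definition}
A set $W$ of edges {\em severs} an oriented edge $(x,x')$ {\em at scale $R$} if there is a coloring
$\chi:B(x,2R)\to\F_2$ such that
\begin{enumerate}
\item every edge in $B(x,2R)$ whose ends have different colors belongs to $W$; and
\item $\chi=0$ on at least half of $S(x,R)$, and $\chi=1$ on at least half of $S(x',R)$.
\end{enumerate}
\end{definition}

The next lemma is where the absence of local cut points is used.

\begin{lemma}\label{lemma:sever}
There is $R$ such that every finite set $W$ of edges severs at most $|W|/2$ oriented edges at scale
$R$.
\end{lemma}
\begin{proof}
Let $\epsilon_0$ be given by (c) for $\eta=1/5$. For $\omega\in Z$, the space $Z-\{\omega\}$ is
connected, locally connected and locally compact. So the complement of the open $\epsilon_0$-ball
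about $\omega$ lies in a connected open set whose closure misses $\omega$. By compactness there are
connected open sets $U_1,\dots,U_q$, each containing the complement of an open $\epsilon_0$-ball,
and $\epsilon_1>0$ such that every point of $Z$ is at distance at least $\epsilon_1$ from some
$U_j$.

\begin{claim}
Fix $K\ge1$. If $R$ is large enough and $W$ severs an edge $(1,s)$ at scale $R$, then for every $j$
the set $O_R(U_j)$ contains at least $K$ edges of $W$.
\end{claim}

Suppose this fails for some $j$ along a sequence $R\to\infty$, with $W$, $s$ and the coloring
$\chi$ depending on $R$. Call $\xi\in U_j$ {\em spoiled} if $B(\xi_R,\kappa)$ contains an edge of
$W$. By (b) the spoiled points are covered by fewer than $K$ sets whose diameters tend to $0$. After
passing to a subsequence, these sets converge to points of a set $F$ with $|F|\le K$.

Let $\epsilon$ be given by (c) for $\eta=1/(5K)$. Remove from $Z$ the $\epsilon_0$-ball associated
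to $U_j$ and the open $\epsilon$-balls about the points of $F$. What remains is a compact subset of
$U_j-F$. By rigidity $U_j-F$ is connected, so this subset lies in a compact connected set
$Q\subset U_j-F$.

For large $R$ no point of $Q$ is spoiled. Then $\chi$ is constant on $B(\xi_R,\kappa)$ for each
$\xi\in Q$, and by (a) the constant is a locally constant function of $\xi$. So $\chi$ is constant
on $O_R(Q)$. On the other hand $|O_R(Z-Q)|\le\frac25|S(1,R)|$. By (a) again, $O_R(Q)$ contains more
than half of $S(1,R)$ and more than half of $S(s,R)$, so it contains vertices of both colors. This
contradiction proves the claim.

Let $C$ be given by (d) for $\epsilon_1$, and note that it does not depend on $K$ or $R$. Take
$K\ge2C|S|$, and take $R$ as in the claim. Fix $\omega\in Z$. If $W$ severs $(x,x')$, choose $U_j$
at distance at least $\epsilon_1$ from $x^{-1}\omega$. The claim gives $K$ edges of $W$ in
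$x\,O_R(U_j)$. By (d), each edge of $W$ arises in this way from at most $C$ vertices $x$, and so
from at most $C|S|$ oriented edges. Hence at most $C|S||W|/K\le|W|/2$ oriented edges are severed.
\end{proof}

\subsection{Filling coboundaries}

We deduce a linear isoperimetric inequality for cochains, by taking a majority vote on spheres.

\begin{proposition}\label{proposition:filling}
There is $C_0$ such that for every 1-cochain $W$ there is a 1-cochain $W'$ with
$\delta W'=\delta W$ and $|W'|\le C_0|\delta W|$.
\end{proposition}
\begin{proof}
We may assume that $W$ is a smallest cochain with its coboundary. Take $R$ from
Lemma~\ref{lemma:sever}. Choose $R'\ge2R$ so that every loop in $B(x,2R)$ is null-homotopic in the
subcomplex spanned by $B(x,R')$. Call $x$ {\em quiet} if that subcomplex contains no triangle of
$\delta W$. For quiet $x$ there is a unique function $\chi_x:B(x,2R)\to\F_2$ with $\chi_x(x)=0$
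whose coboundary agrees with $W$ on this ball.

Set $U(x)=1$ if $x$ is quiet and $\chi_x=1$ on more than half of $S(x,R)$, and set $U(x)=0$
otherwise. Then $U$ has finite support. For quiet $x$ we have $\chi_x=U(x)$ on at least half of
$S(x,R)$.

Let $(x,x')$ be an edge with both ends quiet, and put $\chi=\chi_x+U(x)$. Then $\chi=0$ on at least
half of $S(x,R)$. On $B(x',R)$ we have $\chi_x=\chi_{x'}+W(x,x')$. So on at least half of $S(x',R)$,
$$\chi=U(x')+W(x,x')+U(x)=(W+\delta U)(x,x').$$
Thus every edge of $W+\delta U$ with quiet ends is severed by $W$. The number of edges with an end
that is not quiet is at most $C|\delta W|$ for a constant $C$. By minimality and
Lemma~\ref{lemma:sever},
$$|W|\le|W+\delta U|\le|W|/2+C|\delta W|,$$
and we may take $C_0=2C$.
\end{proof}

\subsection{Every relation overlaps}

A 2-cocycle is {\em minimal} if it is a smallest representative of its class in $H^2_c(X;\F_2)$.
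The distance between two sets of simplices is the least distance between their vertices.

\begin{proposition}\label{proposition:interaction}
There is $r$ with the following property. Let $\alpha_1,\dots,\alpha_t$ be minimal 2-cocycles whose
classes sum to zero, and let $N_i$ be the set of triangles within distance $r$ of $\alpha_i$. Then
the overlap of the $N_i$ is at least $\frac14\sum_i|\alpha_i|$.
\end{proposition}
\begin{proof}
Put $L=\sum_i|\alpha_i|$. By Proposition~\ref{proposition:filling} we can write
$\sum_i\alpha_i=\delta W$ with $|W|\le C_0L$. Suppose every edge of $X$ lies in at most $C_1$
triangles, and take an integer $r\ge2C_0C_1$.

Call a pair $(i,\sigma)$ with $\sigma\in N_i$ {\em shared} if $\sigma\in N_j$ for some $j\ne i$, and
{\em private} otherwise. Let $J$ be the number of shared pairs. The overlap is at least $J/2$, so
it suffices to prove that $J\ge L/2$.

For $s=0,\dots,r-1$ let $W_i^s$ be the set of edges of $W$ within distance $s$ of $\alpha_i$, and
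put
$$\beta_i^s=\alpha_i+\delta W_i^s.$$
By minimality $|\beta_i^s|\ge|\alpha_i|$. Every triangle $\sigma\in\beta_i^s$ is within distance $s$
of $\alpha_i$, so lies in $N_i$. If $(i,\sigma)$ is private then $\sigma$ lies in no other
$\alpha_j$. Therefore $\alpha_i(\sigma)=\delta W(\sigma)$, and $\delta(W+W_i^s)(\sigma)=1$. It
follows that $\sigma$ has an edge in $W$ whose distance from $\alpha_i$ is exactly $s+1$.

Now count the triples $(i,s,\sigma)$ with $\sigma\in\beta_i^s$. There are at least $rL$ of them. At
most $rJ$ have $(i,\sigma)$ shared. When $(i,\sigma)$ is private, $i$ is determined by $\sigma$, and
$s$ is determined by an edge of $\sigma$ lying in $W$; so there are at most $C_1|W|$ such triples.
Hence
$$rL\le rJ+C_0C_1L\le rJ+rL/2.\qedhere$$
\end{proof}

\subsection{Conclusion of the theorems}

\begin{proof}[Proof of the Defect Theorem]
We may assume $\theta(H)<1$. A group acting freely on a contractible 2-complex is torsion-free. So
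after passing to a fixed finite index subgroup, which changes neither the boundary nor the defect,
we may assume that $H$ is torsion-free. Let $X$ and $r$ be as above, and let $b$ bound the number of
triangles within distance $r$ of any one triangle.

Suppose a finite index subgroup $H'$ acts freely on a contractible 2-complex $Y$ of defect at most
$\theta$. We apply \S~\ref{section:faces} to $H'$, $X$ and $Y$.

First we check that $H^2_c(X;\F_2)\ne0$. The groups $H^i_c(X;\F_2)=H^i(H';\F_2H')$ vanish for
$i\le1$ because $H'$ has one end, and for $i>2$ because $Y$ is 2-dimensional. If they all vanished,
the finite complex of free $\F_2H'$-modules $C^*_c(X)$ would be chain contractible. So would its
dual $C_*(X)$, contrary to $H_0(X)\ne0$.

For each face with $[f]\ne0$ choose a minimal cocycle $\alpha_f$ representing $[f]$. This can be
done equivariantly, since $H'$ acts freely on faces. Let $N(f)$ be the set of triangles within
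distance $r$ of $\alpha_f$, so that $|N(f)|\le b|\alpha_f|$. Corollary~\ref{corollary:overlap} and
Proposition~\ref{proposition:interaction} give a nonempty relation for which
$$\tfrac14\sum_i|\alpha_{f_i}|\le\theta\sum_i|N(f_i)|\le\theta b\sum_i|\alpha_{f_i}|.$$
Thus $\theta\ge1/(4b)$, a bound independent of $H'$ and $Y$. The statement about $C'(\lambda)$
groups follows from Example~\ref{example:upper}.
\end{proof}

\begin{proof}[Proof of the Exclusion Theorem]
If no finite index subgroup of $H$ embeds in a hyperbolic group of cohomological dimension at most
$2$, then (2) holds with $D_0=1/2$. Otherwise let $H_1$ be such a subgroup. It is torsion-free, and
it is hyperbolic by Gersten's theorem \cite{Gersten} on finitely presented subgroups of hyperbolic
groups of cohomological dimension $2$.

By Louder--Touikan \cite[Cor.~2.7]{Louder_Touikan}, the process of alternately taking Grushko and
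cyclic JSJ decompositions of $H_1$ and its vertex groups terminates. Each terminal group is cyclic,
a surface group, or a one-ended hyperbolic group which does not split over $\Z$. If the last case
never occurs, then (1) holds. If it occurs for a subgroup $H_0$, then $H_0$ is rigid, and
$\theta(H)\ge\theta(H_0)>0$. By Example~\ref{example:upper}, (2) holds with $D_0=\theta(H_0)/2$.
\end{proof}

\section{Kleinian groups}\label{section:kleinian}

Let $M$ be a compact hyperbolic 3-manifold with nonempty totally geodesic boundary. Its universal
cover $\Mt$ is a convex subset of $\H^3$, bounded by an infinite, locally finite family of disjoint
planes. Suppose a finite index subgroup $H$ of $\pi_1M$ acts freely on a contractible 2-complex of
defect at most $\theta$. We may assume that $H$ preserves orientation. We apply
\S~\ref{section:faces} with $X=\Mt$. By Poincar\'e--Lefschetz duality,
$$H^2_c(\Mt;\A)\cong H_1(\Mt,\partial\Mt;\A)\cong\widetilde H_0(\partial\Mt;\A).$$
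This group is nonzero. Each class $[f]$ is now a finite sum $\sum n_\Pi\Pi$ of boundary planes with
$\sum n_\Pi=0$.

\subsection{Collars}

\begin{proof}[Proof of the Collar Theorem]
Take $\A=\Z$, and put $w=w(M)$. If $[f]=\sum n_\Pi\Pi$, let $\nu(f)=\sum|n_\Pi|$. Write $[f]$ as a
sum of $\nu(f)/2$ differences of planes, and let $\alpha_f$ be the sum of the corresponding oriented
common perpendiculars. Make these choices equivariantly, with $\alpha_{-f}=-\alpha_f$.

For a boundary plane $\Pi$ and $0<r<w$, let $\Pi_r\subset\Mt$ be the surface at distance $r$ from
$\Pi$. These surfaces are pairwise disjoint, and $\Pi_r$ separates $\Pi$ from the other planes.
Orthogonal projection $\Pi_r\to\Pi$ divides lengths by $\cosh r$. Let $\Omega$ be the set of triples
$(\Pi,x,r)$ with $x\in\Pi$ and $0<r<w$, with the measure $\cosh r\,dx\,dr$.

Fix $\rho>0$. Define $u_f(\Pi,x,r)$ to be the algebraic intersection number of $\alpha_f$ with the
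part of $\Pi_r$ lying over the disk of radius $\rho$ about $x$. A geodesic meets $\Pi_r$ at most
twice, and $\alpha_f$ meets finitely many collars, so $u_f$ is integrable. The intersection number
of $\alpha_f$ with all of $\Pi_r$ is $\pm n_\Pi$, and a disk of radius $\rho$ has area
$2\pi(\cosh\rho-1)$. Integrating first over $x$ and then over $r$ gives
\begin{equation}\label{equation:mass}
\|u_f\|\ge2\pi(\cosh\rho-1)\,\sinh w\cdot\nu(f).
\end{equation}

Let $f_1,\dots,f_t$ be any relation, and put $\nu=\sum_i\nu(f_i)$. As many arcs of
$\sum_i\alpha_{f_i}$ begin on each plane as end on it. Joining their endpoints by geodesics in the
boundary planes, we obtain closed geodesic polygons with at most $\nu$ sides in total. Cone each
polygon to one of its vertices. The result is a 2-chain $W$ in $\Mt$ made of at most $\nu$ geodesic
triangles, so its area is at most $\pi\nu$.

For almost every $r$, the chain $W$ meets $\Pi_r$ in a 1-chain whose boundary is the signed
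intersection of $\sum_i\alpha_{f_i}$ with $\Pi_r$. Let $L(\Pi,r)$ be its length. When the center of a
disk of radius $\rho$ in $\Pi$ moves along a path of length $L$, the indicator function of the disk
changes by at most $4L\sinh\rho$ in the $L^1$ norm. Therefore
$$\int_\Pi\Bigl|\sum_iu_{f_i}(\Pi,x,r)\Bigr|\,dx\le\frac{4\sinh\rho}{\cosh r}\,L(\Pi,r).$$
The collars are disjoint, so the coarea inequality gives
$\sum_\Pi\int_0^wL(\Pi,r)\,dr\le\pi\nu$. Hence
\begin{equation}\label{equation:area}
\Bigl\|\sum_iu_{f_i}\Bigr\|\le4\pi\nu\sinh\rho.
\end{equation}
Apply \eqref{equation:mass} and \eqref{equation:area} to the relation provided by
Proposition~\ref{proposition:cancellation}. We get
$(1-\theta)(\cosh\rho-1)\sinh w\le2\sinh\rho$, and letting $\rho\to\infty$ gives
$(1-\theta)\sinh w\le2$. The statement about random groups follows from
Example~\ref{example:upper}.
\end{proof}

\subsection{Superideal simplices}

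For $m\ge7$, the group $\Delta(m,3)$ is the symmetry group of the tiling of $\H^3$ by regular
superideal tetrahedra with dihedral angle $2\pi/m$. Truncate each tetrahedron along the planes polar
to its vertices. The truncated tetrahedra are compact, and their union is the universal cover $\Mt$
of a manifold with totally geodesic boundary whose fundamental group has finite index in
$\Delta(m,3)$.

Let $T$ be the simplicial complex with a vertex for each boundary plane and a 3-simplex for each
tile. It is simply connected. The link of each vertex is the triangulation of the plane with $m$
triangles at every vertex, and the link of each edge is an $m$-cycle. Thus $T$ is $m$-systolic in
the sense of Januszkiewicz--\'Swi\k{a}tkowski. We need one consequence \cite[\S~1]{JS}: every
embedded cycle in $T$ bounds a triangulated disk, mapped to $T$ injectively on each triangle, in
which every interior vertex lies in at least $m$ triangles.

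Two edges of $T$ are {\em near} if they are equal or lie in a common triangle. Each edge is near
exactly $2m+1$ edges. A finite set of edges is {\em minimal} if it is a smallest set with its
boundary mod $2$.

\begin{lemma}\label{lemma:pairs}
Let $m\ge30$, and let $\alpha_1,\dots,\alpha_t$ be minimal sets of edges whose boundaries sum to zero
mod $2$. Give the edges of $\alpha_i$ the color $i$. Call two edges in the disjoint union of the
$\alpha_i$ a {\em good pair} if they have different colors and some edge of $T$ is near both. Then
there are at least $\frac1{12}\sum_i|\alpha_i|$ disjoint good pairs.
\end{lemma}
\begin{proof}
The disjoint union is a multigraph with all degrees even, so it decomposes into doubled edges and
embedded cycles. A doubled edge is a good pair. It suffices to find $L/12$ disjoint good pairs in
each cycle of length $L$. Fill the cycle with a disk as above. If the disk is one triangle, its
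sides are not all of one color, by minimality, and we are done.

Otherwise let $I$ be the number of interior vertices, and say that a triangle has {\em type} $j$ if
it has $j$ sides on the boundary. Let $n_j$ be the number of triangles of type $j$. There are
$L+2I-2$ triangles in all, and $n_1+2n_2=L$, so $n_0=n_2+2I-2$. Counting corners gives
$3(L+2I-2)\ge mI+L$. Since $m\ge30$, this implies $I\le L/12$.

The two boundary sides of a triangle of type $2$ form a good pair. Indeed, if they had the same
color we could replace them by the third side, contradicting minimality.

The triangles of type $1$ form chains, in which consecutive triangles share a side. Either there is
a single closed chain, and then $I=1$; or each chain ends in two sides belonging to triangles of
type $0$ or $2$, and there are at most $(3n_0+n_2)/2$ chains. In both cases there are at most
$2n_2+3I$ chains.

Consider three consecutive triangles in a chain. The boundary of their sum consists of three edges
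of the cycle and at most two other edges. By minimality the three are not all of one color. So some
two consecutive triangles have boundary sides of different colors. These form a good pair, being
near the side which the two triangles share.

Cut each chain into triples, discarding at most two triangles. Altogether we obtain $p$ disjoint
good pairs, where
$$p\ge n_2\quad\text{and}\quad p\ge n_2+\tfrac13\bigl(n_1-2(2n_2+3I)\bigr).$$
Hence $L=n_1+2n_2\le3p+3n_2+6I\le6p+L/2$, and $p\ge L/12$.
\end{proof}

\begin{proof}[Proof of the Superideal Exponent Theorem]
Each group in the statement contains $\Delta(m,3)$, generated by the first four nodes of its
diagram. So it is enough to treat $\Delta(m,3)$. This group is rigid, since its boundary is a
Sierpinski carpet, and the Defect Theorem handles the finitely many values $7\le m<30$.

Let $m\ge30$, and take $\A=\F_2$. Each class $[f]$ is an even set of vertices of $T$. Choose
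equivariantly a minimal set of edges $\alpha_f$ with boundary $[f]$. For an edge $\eta$ of $T$, let
$n_f(\eta)$ be the number of edges of $\alpha_f$ near $\eta$, and put
$$N(f)=\{(\eta,j)\;:\;j\in\Z,\ 1\le j\le n_f(\eta)\}.$$
Then $|N(f)|=(2m+1)|\alpha_f|$. The group $H$ is torsion-free, so it acts freely on the edges of
$T$, and Corollary~\ref{corollary:overlap} applies.

For any relation $f_1,\dots,f_t$, the overlap of the $N(f_i)$ is
$$\sum_\eta\Bigl(\sum_in_{f_i}(\eta)-\max_in_{f_i}(\eta)\Bigr).$$
Assign each good pair from Lemma~\ref{lemma:pairs} to an edge $\eta$ near both of its members. At
least one member has a color different from a fixed color attaining the maximum at $\eta$. So each
pair contributes at least $1$, and the overlap is at least $\frac1{12}\sum_i|\alpha_{f_i}|$. By
Corollary~\ref{corollary:overlap},
$$\theta\ge\frac1{12(2m+1)}\ge\frac1{25m}.$$
The bounds on $m$ in random groups now follow from Example~\ref{example:upper}, taking
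$\epsilon=D$ in the density model.
\end{proof}

\end{document}
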